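\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{defin}[para]{Definition}
\newtheorem{expl}[para]{Example}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Polarized isogeny volcanoes]{Isogeny volcanoes of principally polarized abelian varieties in every dimension}
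\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graphs of $(\ell,\dots,\ell)$-isogenies between principally polarized abelian varieties of any dimension, over any field of characteristic different from $\ell$. We extend the level structure of Kohel's volcanoes to these graphs, without assuming maximal real multiplication, and compute the exact distance to the varieties on which a given Rosati-stable order acts. This solves the going-up problem, treated for abelian surfaces by Brooks, Jetchev and Wesolowski, in every dimension. For simple ordinary varieties over finite fields we determine the obstruction to reaching maximal real multiplication. If the graph has an edge, the obstruction vanishes in dimension at most three. It occurs in every dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Motivation.} Kohel \cite{ko} showed that the $\ell$-isogeny graph of ordinary elliptic curves is a union of volcanoes. The level of a curve is the $\ell$-adic valuation of the conductor of its endomorphism ring. A curve of positive level has an ascending isogeny, and by following such isogenies one reaches the surface, where the endomorphism ring is maximal at $\ell$.

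For principally polarized abelian varieties of dimension $g$, the corresponding edges are the $(\ell,\dots,\ell)$-isogenies. The \emph{going-up problem} asks whether a chain of them leads from a given variety to one with maximal real multiplication, or maximal endomorphism ring, and how to find such a chain. It arises in the computation of class polynomials \cite{lr} and in the comparison of discrete logarithm problems within an isogeny class.

For varieties which already have maximal real multiplication, there is a good theory of the isogenies preserving it. This is due to Ionica and Thom\'e \cite{it} for $g=2$, and to Brooks, Jetchev and Wesolowski \cite{bjw} and Martindale \cite{ma} in general. The paper \cite{bjw} also describes the $(\ell,\ell)$-isogenies which change the real multiplication, and solves the going-up problem, for absolutely simple ordinary \emph{surfaces}. In that case the real orders form a chain locally at $\ell$, which is no longer true for $g\geq3$. The more recent papers \cite{ams} and \cite{cdmrv} allow any dimension, but their graphs are graphs of unpolarized isogenies. To our knowledge, the going-up problem has remained open for every $g\geq3$.

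We solve it here for all $g$. The invariant which replaces the conductor is the exponent of the quotient of two orders, rather than its cardinality.

\medskip
\noindent\textbf{Main results.} Fix a field $k$, a prime $\ell\neq\operatorname{char}k$ (the prime $2$ is allowed), and a principally polarized abelian variety $(A,\lambda)$ of dimension $g\geq1$ over $k$. All morphisms are defined over $k$. An \emph{$\ell^n$-isogeny} is an isogeny $\varphi:(B,\mu)\to(B',\mu')$ of principally polarized varieties with $\varphi^*\mu'=\ell^n\mu$. Thus $\ell$-isogenies in this sense are the $(\ell,\dots,\ell)$-isogenies, and their kernels are the Galois-stable Lagrangian subgroups of $B[\ell]$.

Let $\cG$ be the following graph. A vertex is a principally polarized variety $B$ together with an $\ell^n$-isogeny $\varphi:A\to B$ for some $n\geq0$, up to isomorphism and up to replacing $\varphi$ by $\ell\varphi$. Its \emph{parity} is $\eps(B):=n\bmod2$. For each $\ell$-isogeny $\psi:B\to B'$, we join $(B,\varphi)$ to $(B',\psi\varphi)$. The usual isogeny graph is obtained by forgetting $\varphi$, and its paths starting at $A$ lift to $\cG$. Paths are allowed to repeat vertices.

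\begin{thm}\label{A}
Exactly one of the following holds.
\begin{enumerate}
\item $\cG$ has no edge. Then an $\ell^n$-isogeny from a vertex exists only for even $n$, and it is a composite of $\ell^2$-isogenies.
\item $\cG$ is connected and has an edge. Then every $\ell^n$-isogeny from a vertex is a composite of $n$ $\ell$-isogenies over $k$, and $\cG$ becomes simply connected when its cycles of length four are filled in.
\end{enumerate}
\end{thm}

The second case always holds if $k$ is separably closed. For finite $k$, the Weil polynomial modulo $\ell$ decides between the two cases (Cor.\ \ref{elkies}).

Let $R\subset\End^0(A)$ be a subring which is finitely generated as a $\Z$-module and stable under the Rosati involution. It need not be commutative or of full rank. For a vertex $B$, we identify $\End^0(B)$ with $\End^0(A)$ via $\varphi$ and define the \emph{level}
\[ h(B):=\min\{h\geq0\mid \ell^hR\subseteq\End(B)\otimes\Z_{(\ell)}\}. \]
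If $R$ is central, then $h(B)$ does not depend on $\varphi$. The main examples are $R=\cO_K$ and $R=\cO_{K_0}$, where $K=\End^0(A)$ is a CM field with maximal real subfield $K_0$.

Let $\cG_j$ be the subgraph induced on the vertices of level at most $j$. We call $\cG_0$ the \emph{surface}, and write $P\subseteq\Z/2$ for the set of parities of its vertices. An edge is \emph{ascending} if it lowers the level and \emph{horizontal} if it preserves it.

\begin{thm}\label{B}
Assume that $\cG$ has an edge.
\begin{enumerate}
\item The levels of neighbours differ by at most one, and every vertex of level at least two has an ascending edge. Thus, for $j\geq1$, the vertices of $\cG_{j+1}$ are those of $\cG_j$ and their neighbours.
\item For $j\geq1$, the graph $\cG_j$ is nonempty, and any two of its vertices are joined within $\cG_j$ by a shortest path of $\cG$. The same holds for $\cG_0$ if $P=\Z/2$. If $P$ has one element, any two vertices of $\cG_0$ are joined by a shortest path of $\cG$ on which every second vertex lies in $\cG_0$.
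\item There is a path of length $n$ from a vertex $B$ to the surface if and only if
\[ n\geq h(B)\quad\text{and}\quad \eps(B)+n\in P. \]
\end{enumerate}
\end{thm}

In particular, a nonempty surface is at distance $h(B)$ or $h(B)+1$ from $B$. Ascending edges are in general not unique, but it does not matter which ones we choose.

\begin{thm}\label{C}
Assume that $\cG$ has an edge. Whatever choices are made, the following algorithm returns a shortest path from $A$ to the surface, or correctly reports that the surface is empty.
\begin{enumerate}
\setcounter{enumi}{-1}
\item Set $B:=A$.
\item As long as $B$ has an ascending edge, replace $B$ by the end of such an edge.
\item If $h(B)=0$, stop. Otherwise follow any horizontal edge; one exists.
\item If the new vertex has an ascending edge, follow it and stop. Otherwise report that $\cG_0=\emptyset$.
\end{enumerate}
Whether an edge at $B$ is ascending or horizontal is determined by the Weil pairing and the action of $\ell^{h(B)}R$ on $B[\ell^2]$.
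\end{thm}

The test is given in Lemma \ref{test}. We do not estimate the bit complexity of evaluating the isogenies and endomorphisms involved.

It remains to compute $P$. Prop.\ \ref{obstruction} does this for every commutative $R$, if $k$ is finite or separably closed. We state the answer here in the classical situation. Let $k=\F_q$ and let $K=\End^0(A)$ be a CM field of degree $2g$, as is the case for simple ordinary $A$. Let $\pi\in K$ be the Frobenius and $\fD$ the different of $K/\Q$. After an identification $V_\ell A\cong K\otimes\Q_\ell$, the Weil pairing is $\Tr(\xi x\bar y)$ with $\bar\xi=-\xi$. For $s\in\{0,1\}$, let $\ff_s$ be the product of those primes $\fl\mid\ell$ of $K_0$ which are inert in $K$ and for which $v_\fl(\ell^s\xi\fD)$ is odd.

\begin{thm}\label{D}
In this situation, $\cG$ has a vertex of parity $s$ with maximal real multiplication at $\ell$ if and only if
\[ \pi\equiv\bar\pi\pmod{\ff_s\cO_K}. \]
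In that case $\End(B)\otimes\Z_\ell\subseteq(\cO_{K_0}+\ff_s\cO_K)\otimes\Z_\ell$ for every such vertex $B$, and equality holds for at least one. In particular, there is a vertex of parity $s$ whose endomorphism ring is maximal at $\ell$ if and only if $\ff_s=(1)$.
\end{thm}

For abelian surfaces one can always go up to maximal real multiplication \cite{bjw}. Our last theorem shows how far this extends.

\begin{thm}\label{E}
\leavevmode
\begin{enumerate}
\item Suppose that the Rosati involution is trivial on $R$ and that $\cG$ has an edge. If $k$ is separably closed, or if $g\leq3$, then every vertex $B$ is at distance exactly $h(B)$ from the surface.
\item For every $g\geq4$ and every $\ell$, there is a simple ordinary principally polarized variety of dimension $g$ over a prime field such that $\cG$ has an edge, but no vertex has maximal real multiplication at $\ell$.
\end{enumerate}
\end{thm}

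Some cases of Thm.\ \ref{A} were known. The factorization over an algebraically closed field is used by Jordan and Zaytman \cite{jz}. Surfaces over $\Q$ without extra endomorphisms are treated in \cite{bcck}, and superspecial surfaces over $\F_p$ with $\pi^2=\pm p$ by Dang \cite{da}.

Our proofs take place in the Tate module. The main observation is that $\cG_j$ is the graph of lattices stable under a single order $\Pi+\ell^j\Pi R$, where $\Pi$ is spanned by the Galois action. The lattice tools are classical: reduction of a Lagrangian modulo an isotropic submodule \cite{qss}, almost self-dual stable lattices (see \cite{se}), and a local form of Howe's obstruction to principal polarizations \cite{ho}. Prop.\ \ref{helly} is an equivariant relative of the modularity properties of buildings of type $\tilde C$ in \cite{ccho}. For special cycles in unitary buildings, a recursion by neighbourhoods like Thm.\ \ref{B}(1), also proved by means of isotropic subspaces of a residue space, is due to Terstiege \cite{te} and Vandenbergen (\cite{va}, Thm.\ 1.2(3)).

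\medskip
\noindent\textbf{Structure.} Section 2 translates the problem into the language of lattices. In Section 3 we study the lattices stable under an order and prove Thm.\ \ref{A}. Section 4 treats $\cG_1$, the base of our recursion. Section 5 contains the recursion step and the proofs of Thms.\ \ref{B} and \ref{C}. In Section 6 we compute the parities of the surface and prove Thm.\ \ref{D}. Section 7 deals with real multiplication and proves Thm.\ \ref{E}.

\section{Basic definitions}

In this section we fix notation and recall the dictionary between isogenies and lattices.

\begin{para}
Let $V$ be a $\Q_\ell$-vector space of dimension $2g$ with a non-degenerate alternating form $\langle\,,\rangle$. Let $\dagger$ be the adjoint involution on $\End(V)$. For $\Z_\ell$-lattices $M,N\subset V$, let $\langle M,N\rangle$ be the fractional ideal generated by their pairings. For $s\in\Z$, put
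\[ M^{[s]}:=\{x\in V\mid \ell^s\langle x,M\rangle\subseteq\Z_\ell\}. \]
The operation $M\mapsto M^{[s]}$ is an involution which exchanges sums and intersections. We call $M$ \emph{$s$-integral} if $M\subseteq M^{[s]}$, and say that it has \emph{weight} $s$ if $M=M^{[s]}$.

If $L$ has weight $s$, then $\ell^{-1}L$ has weight $s+2$. If $L\subseteq L'$ have weights $s$ and $s+n$, then taking duals gives
\begin{equation}\label{index}
\ell^nL'\subseteq L,\qquad [L':L]=\ell^{gn}.
\end{equation}
\end{para}

\begin{defin}
A \emph{$\dagger$-order} is a $\dagger$-stable $\Z_\ell$-subalgebra $\cO\subset\End(V)$ which is finitely generated as a module. Let $\cS(\cO)$ be the graph whose vertices are the homothety classes of $\cO$-stable lattices having a weight. Two classes are neighbours if they have representatives $L\subset L'$ whose weights differ by one. The parity $\eps$ of a class is the weight modulo $2$, and $P(\cO)\subseteq\Z/2$ is the set of parities which occur.
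\end{defin}

The neighbour relation is symmetric by \eqref{index}. If $M$ is $\cO$-stable, then so is $M^{[s]}$. For any lattice $M$, the module $\cO M$ is a lattice, and adjunction gives
\begin{equation}\label{adj}
\langle\cO M,\cO M\rangle=\langle\cO M,M\rangle.
\end{equation}

\begin{para}\label{dict}
Now let $T=T_\ell A$ and $V=V_\ell A$. Choose a generator of $\Z_\ell(1)$, so that the Weil pairing becomes an alternating form for which $T$ has weight $0$. On $\End^0(A)$, the involution $\dagger$ is the Rosati involution. A Galois element $\sigma$ has adjoint $\chi(\sigma)\sigma^{-1}$, where $\chi$ is the cyclotomic character. Hence the $\Z_\ell$-span $\Pi$ of the Galois image is a $\dagger$-order.

Isogenies $\varphi:A\to B$ of $\ell$-power degree correspond, up to isomorphism, to $\Pi$-stable lattices $L\supseteq T$, via $L=\varphi^{-1}(T_\ell B)$. The polarization $\ell^n\lambda$ descends to $B$ if and only if $\ker\varphi=L/T$ is an isotropic subgroup of $A[\ell^n]$ (\cite{mu}, \S23), that is, if and only if $L$ is $n$-integral. The descended polarization is principal if and only if $L$ has weight $n$. Consequently
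\[ \cG=\cS(\Pi). \]
More generally, if $B$ corresponds to $L$, of weight $s$, then $\ell^n$-isogenies from $B$ correspond to $\Pi$-stable lattices $L'\supseteq L$ of weight $s+n$.

An element of $\End^0(A)$ lies in $\End(B)\otimes\Z_{(\ell)}$ if and only if it preserves $L$. Since $R$ commutes with $\Pi$, the $\Z_\ell$-span $\cR$ of $\Pi R$ is a $\dagger$-order. So is
\[ \cR_j:=\Pi+\ell^j\cR\qquad(j\geq0). \]
The level of $L$ is the least $h\geq 0$ with $\ell^h\cR L\subseteq L$. Therefore
\[ \cG_j=\cS(\cR_j),\qquad P=P(\cR). \]
\end{para}

\section{Graphs of stable lattices}

Throughout this section, $\cO$ is any $\dagger$-order. We show that $P(\cO)$ controls the connectedness of $\cS(\cO)$, and deduce Thm.\ \ref{A}.

\begin{lem}\label{extend}
Let $s\in\Z$ have parity in $P(\cO)$. Then every $\cO$-stable $s$-integral lattice $M$ is contained in an $\cO$-stable lattice of weight $s$.
\end{lem}

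\begin{proof}
After scaling, there is an $\cO$-stable lattice $N$ of weight $s$. The lattice
\[ L:=M+(N\cap M^{[s]}) \]
is $\cO$-stable, and $L^{[s]}=M^{[s]}\cap(N+M)$. As $M\subseteq M^{[s]}$, the modular law shows that $L^{[s]}=L$.
\end{proof}

\begin{para}
Let $L,L'$ have weights $s,s'$, and write $\langle L,L'\rangle=\ell^{-t}\Z_\ell$. The integer
\[ \delta(L,L'):=2t-s-s' \]
is symmetric, depends only on the homothety classes, and is congruent to $s'-s$ modulo $2$. Since $L\subseteq L'$ is equivalent to $t\leq s'$, we have
\begin{equation}\label{incl}
L\subseteq L'\iff\delta(L,L')\leq s'-s.
\end{equation}
Thus $\delta$ is the least difference of weights of nested representatives. By \eqref{index} it is nonnegative and vanishes only for equal classes. Composing inclusions gives the triangle inequality. So $\delta$ is a metric, and neighbours are the pairs with $\delta=1$.
\end{para}

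\begin{prop}\label{helly}
Let $x_1,\dots,x_r\in\cS(\cO)$ and $n_1,\dots,n_r\in\Z_{\geq0}$. Suppose that the $\eps(x_i)+n_i$ all equal the same element of $P(\cO)$, and that $\delta(x_i,x_j)\leq n_i+n_j$ for all $i,j$. Then there is $y\in\cS(\cO)$ of that parity with $\delta(x_i,y)\leq n_i$ for all $i$.
\end{prop}

\begin{proof}
Choose $s$ of the given parity, and a representative $L_i$ of $x_i$ of weight $s-n_i$. Write $\langle L_i,L_j\rangle=\ell^{-t_{ij}}\Z_\ell$. Then
\[ 2t_{ij}=\delta(x_i,x_j)+2s-n_i-n_j\leq2s. \]
Hence $\sum_iL_i$ is $s$-integral. Apply Lemma \ref{extend} and \eqref{incl}.
\end{proof}

\begin{cor}\label{chain}
Let $L\subseteq L'$ be $\cO$-stable lattices of weights $s$ and $s+n$.
\begin{enumerate}
\item If $P(\cO)=\Z/2$, there is a chain of $\cO$-stable lattices from $L$ to $L'$ with weights $s,s+1,\dots,s+n$. In particular, $\cS(\cO)$ is connected, has an edge, and has graph distance $\delta$.
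\item If $P(\cO)$ has one element, then $\cS(\cO)$ has no edge, $n$ is even, and there is such a chain with weights $s,s+2,\dots,s+n$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $d=1$ in the first case and $d=2$ in the second. For $n>d$, apply the proposition to $L,L'$ with radii $d,n-d$. By \eqref{incl}, the representative of $y$ of weight $s+d$ lies between $L$ and $L'$. Now use induction on $n$. The assertion on distances follows by choosing representatives with $n=\delta(L,L')$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{A}]
We have $0\in P(\Pi)$. Cor.\ \ref{chain} for $\cO=\Pi$ gives everything except simple connectedness.

Suppose that $P(\Pi)=\Z/2$, and consider a nonconstant closed path based at $x$. Let $z$ be a vertex on it at maximal distance $n+1$ from $x$. As $\cG$ is bipartite, the preceding and following vertices $v,w$ are at distance $n$ from $x$. If $v=w$, we remove the backtrack. Otherwise $n\geq1$, and Prop.\ \ref{helly}, applied to $x,v,w$ with radii $n-1,1,1$, gives a common neighbour $y$ of $v$ and $w$ at distance $n-1$ from $x$. We replace $z$ by $y$, moving the path across the square $v,z,w,y$. Both operations decrease the sum of the distances from $x$ along the path. Hence the path contracts.
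\end{proof}

\section{Base case: Level at most one}

The surface may be empty, so it cannot serve as the base of a recursion. We show that $\cG_1$ can.

\begin{lem}\label{maximal}
Let $\cO$ be a $\dagger$-order and $s\in\Z$. There is a lattice $M$ which is maximal among the $\cO$-stable $s$-integral lattices. Any such lattice satisfies $\ell M^{[s]}\subseteq M$.
\end{lem}

\begin{proof}
For any lattice $N$, the lattice $M_0=\ell^m\cO N$ is $s$-integral for large $m$. All its $s$-integral overlattices lie in $M_0^{[s]}$, so a maximal $M$ exists.

Let $c\geq0$ be minimal with $\ell^cM^{[s]}\subseteq M$. If $c\geq2$, then
\[ \ell^s\langle\ell^{c-1}M^{[s]},\ell^{c-1}M^{[s]}\rangle=\ell^{c-2}\ell^s\langle\ell^cM^{[s]},M^{[s]}\rangle\subseteq\Z_\ell. \]
So $M+\ell^{c-1}M^{[s]}$ is $s$-integral, $\cO$-stable and strictly larger than $M$. This is a contradiction.
\end{proof}

\begin{prop}\label{base}
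If $\cG$ has an edge, then $P(\cR_j)=\Z/2$ for all $j\geq1$.
\end{prop}

\begin{proof}
Let $s\in\Z$, and take $M$ as in Lemma \ref{maximal} for $\cO=\cR$. Since $P(\Pi)=\Z/2$, Lemma \ref{extend} gives a $\Pi$-stable lattice $L\supseteq M$ of weight $s$. By duality, $L\subseteq M^{[s]}$. The latter lattice is $\cR$-stable, so
\[ \ell\cR L\subseteq\ell M^{[s]}\subseteq M\subseteq L. \]
Thus $L$ has level at most one.
\end{proof}

\section{Recursion step: Going up}

We now prove Thms.\ \ref{B} and \ref{C}. The following proposition holds whether or not $\cG$ has an edge.

\begin{prop}\label{step}
Let $L$ be a $\Pi$-stable lattice of weight $s$ and level $h$, and let $j,n\geq0$. Then $L$ is contained in an $\cR_j$-stable lattice of weight $s+n$ if and only if $h\leq j+n$ and $s+n$ has parity in $P(\cR_j)$.
\end{prop}

\begin{proof}
If $L'$ is such a lattice, the parity condition is clear, and \eqref{index} gives
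\[ \ell^{j+n}\cR L\subseteq\ell^nL'\subseteq L. \]
Conversely, suppose that $h\leq j+n$, and put $M:=\cR_jL$. Then $\ell^nM\subseteq L$. By \eqref{adj},
\begin{equation}\label{isotropic}
\ell^{s+n}\langle M,M\rangle=\ell^s\langle\ell^nM,L\rangle\subseteq\Z_\ell.
\end{equation}
So $M$ is $(s+n)$-integral, and we apply Lemma \ref{extend} to $\cO=\cR_j$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{B}]
The ``only if'' part of Prop.\ \ref{step}, with $n=1$, shows that levels of neighbours differ by at most one. If $h\geq2$, the ``if'' part with $n=1$ and $j=h-1$ gives an ascending edge, because the parity condition holds by Prop.\ \ref{base}. This proves (1).

By Cor.\ \ref{chain}(1) and Prop.\ \ref{base}, the graph distance on $\cG$ and on each $\cG_j$ with $j\geq1$ is $\delta$. The same holds for $\cG_0$ if $P=\Z/2$. If $P$ has one element, apply Cor.\ \ref{chain}(2) to $\cR$, and fill in the chain using Cor.\ \ref{chain}(1) for $\Pi$. This proves (2).

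Finally, let $L$ represent $B$ and have weight $s$. By Cor.\ \ref{chain}(1), a path of length $n$ from $B$ to $\cG_0$ exists if and only if $L$ is contained in an $\cR$-stable lattice of weight $s+n$. Hence (3) is the case $j=0$ of Prop.\ \ref{step}.
\end{proof}

\begin{lem}\label{test}
Let $B$ have level $h\geq1$, and let $B\to B'$ be an $\ell$-isogeny with kernel $C$. Let $\widetilde C\subseteq B[\ell^2]$ be the preimage of $C$ under multiplication by $\ell$.
\begin{enumerate}
\item $h(B')\leq h$ if and only if $\beta C\subseteq C$ for all $\beta\in\ell^hR$.
\item $h(B')=h-1$ if and only if $e_{\ell^2}(\beta x,y)=1$ for all $\beta\in\ell^hR$ and $x,y\in\widetilde C$.
\end{enumerate}
Here $e_{\ell^2}$ is the Weil pairing. It suffices to let $\beta$ run through a $\Z$-basis.
\end{lem}

\begin{proof}
Let $L\subset L'$ be the corresponding lattices, of weights $s$ and $s+1$. Every $\beta\in\ell^hR$ preserves $L$, so it preserves $L'$ if and only if it preserves $C=L'/L$. This is (1).

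Identify $B[\ell^2]$ with $L/\ell^2L$. Then $\widetilde C=\ell L'/\ell^2L$, and the Weil pairing is $\ell^s\langle\,,\rangle$ modulo $\ell^2$. The condition in (2) therefore says that
\[ \ell^{s+1}\langle\ell^{h-1}RL',L'\rangle\subseteq\Z_\ell. \]
As $L'$ has weight $s+1$, this is equivalent to $\ell^{h-1}RL'\subseteq L'$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{C}]
By Thm.\ \ref{B}(1), Step 1 ends at a vertex $B$ of level $0$ or $1$. In the first case the path has length $h(A)$, which is minimal.

In the second case $\eps(B)\equiv h(A)-1$, and $\eps(B)+1\notin P$ by Thm.\ \ref{B}(3). The graph $\cG_1$ is connected and contains both parities, so $B$ has a neighbour in $\cG_1$. Any such neighbour $B'$ has level one. If the surface is nonempty, then $P=\{\eps(B')+1\}$, and Thm.\ \ref{B}(3) gives an ascending edge at $B'$. The resulting path has length $h(A)+1$. It is minimal because the parity of $h(A)$ is not in $P$. If the surface is empty, then $B'$ has no ascending edge, and the report is correct. The last assertion is Lemma \ref{test}.
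\end{proof}

\section{The surface}

In this section we compute $P(\cO)$ for a commutative $\dagger$-order $\cO$ on any symplectic space $V$. We then specialize to abelian varieties over finite fields.

\begin{para}
Call a maximal ideal $\fn\subset\cO$ \emph{inert} if $\fn^\dagger=\fn$ and $\dagger$ acts nontrivially on $\cO/\fn$. For $\cO$-stable lattices $M\subseteq M'$, let $[M':M]_\fn$ be the multiplicity of $\cO/\fn$ as a composition factor of $M'/M$. Extend this additively to arbitrary pairs of stable lattices. For inert $\fn$, put
\[ c_\fn(s):=[M^{[s]}:M]_\fn\bmod2. \]
This does not depend on the stable lattice $M$. Indeed, for $N\subseteq M$, the module $N^{[s]}/M^{[s]}$ is dual to $M/N$, with $\cO$ acting through $\dagger$. Replacing $M$ by $N$ therefore adds $2[M:N]_\fn$.
\end{para}

\begin{prop}\label{obstruction}
The parity of $s$ lies in $P(\cO)$ if and only if $c_\fn(s)=0$ for all inert $\fn$.
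\end{prop}

\begin{proof}
Necessity follows by taking $M$ of weight $s$. For sufficiency, take $M$ as in Lemma \ref{maximal}. The finite module $D=M^{[s]}/M$ carries a non-degenerate alternating form $b$ with values in $\Q_\ell/\Z_\ell$, induced by $\ell^s\langle\,,\rangle$. By maximality of $M$, it has no nonzero totally isotropic submodule. Hence every simple submodule is non-degenerate and splits off orthogonally, so $D$ is semisimple. We show that $D=0$.

Suppose that $S\subseteq D$ is simple, with generator $x$ and annihilator $\fn$, and put $\kappa=\cO/\fn$. Since $b(\fn^\dagger S,S)=b(S,\fn S)=0$, we have $\fn^\dagger=\fn$.

Assume first that $\dagger$ is trivial on $\kappa$. For $\gamma\in\kappa$ we then have $b(\gamma x,x)=-b(\gamma x,x)$, so $b(\gamma x,x)=0$ if $\ell$ is odd. If $\ell=2$, write $\gamma=\eta^2$; then $b(\gamma x,x)=b(\eta x,\eta x)=0$. In both cases $S$ is totally isotropic, a contradiction.

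Thus $\fn$ is inert. The $\fn$-isotypic part of $D$ is a nonzero $\kappa$-vector space, of even dimension because $c_\fn(s)=0$. On it, we view $b$ as $\F_\ell$-valued and define a skew-hermitian form $H$ by
\[ b(\gamma u,v)=\Tr_{\kappa/\F_\ell}(\gamma H(u,v))\qquad(\gamma\in\kappa). \]
A skew-hermitian space of dimension at least two over a finite field has a nonzero isotropic vector. The line spanned by it is a totally isotropic submodule of $D$. This is again a contradiction.
\end{proof}

As a first consequence we recover the criterion for $\ell$ to be an Elkies prime; compare \cite{bk}.

\begin{cor}\label{elkies}
Let $k=\F_q$. Consider the irreducible factors of the Weil polynomial of $A$ modulo $\ell$ whose set of roots is stable under $z\mapsto q/z$ and which do not divide $X^2-q$. Then $\cG$ has an edge if and only if all these factors have even multiplicity.
\end{cor}

\begin{proof}
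We have $\Pi=\Z_\ell[\pi]$ and $\pi^\dagger=q/\pi$. The factors in question correspond to the inert ideals $\fn$ of $\Pi$. Taking $M=T$, we see that $c_\fn(1)$ is the parity of the multiplicity of $\Pi/\fn$ in $\ell^{-1}T/T=A[\ell]$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{D}]
The quotient $(\cO_K/\cO_{K_0})\otimes\Z_\ell$ is free of rank one over $\cO_{K_0}\otimes\Z_\ell$. Hence, as in \cite{bjw}, the orders of $K\otimes\Q_\ell$ which contain $\cO_{K_0}$ are the rings
\[ \cO_\ff:=(\cO_{K_0}+\ff\cO_K)\otimes\Z_\ell, \]
where $\ff$ is an ideal of $\cO_{K_0}$ supported above $\ell$. They are $\dagger$-orders, and they decompose according to the primes $\fl\mid\ell$ of $K_0$.

If $\fl\mid\ff$, or if $\fl$ ramifies in $K$, the factor at $\fl$ is local with residue field $\cO_{K_0}/\fl$, on which $\dagger$ is trivial. If $\fl\nmid\ff$ splits, then $\dagger$ exchanges the two maximal ideals of the factor. So the inert ideals of $\cO_\ff$ correspond to the primes $\fl\nmid\ff$ which are inert in $K$. For $M=\cO_K\otimes\Z_\ell$ we have $M^{[s]}=(\ell^s\xi\fD)^{-1}M$. Prop.\ \ref{obstruction} gives
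\begin{equation}\label{conductor}
s\in P(\cO_\ff)\iff\ff_s\mid\ff.
\end{equation}

Let $B$ be a vertex of parity $s$ with maximal real multiplication at $\ell$. Then $\End(B)\otimes\Z_\ell=\cO_\ff$ for some $\ff$, and \eqref{conductor} shows that $\pi\in\cO_\ff\subseteq\cO_{\ff_s}$. Conversely, suppose that $\pi\in\cO_{\ff_s}$. By \eqref{conductor} there is an $\cO_{\ff_s}$-stable lattice of weight $s$. It is $\Pi$-stable, so it defines a vertex. The local endomorphism ring of this vertex contains $\cO_{\ff_s}$, and therefore equals it.

Finally, $\ff_s$ is a product of distinct inert primes. So $\pi\in\cO_{\ff_s}$ if and only if, for each $\fl\mid\ff_s$, the image of $\pi$ in $\cO_K/\fl\cO_K$ lies in the subfield $\cO_{K_0}/\fl$. This is the stated congruence.
\end{proof}

\section{Real multiplication}

We conclude with the proof of Thm.\ \ref{E} and a count of the ascending edges in dimensions two and three.

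\begin{proof}[Proof of Thm.\ \ref{E}(1)]
Since the anti-involution $\dagger$ is trivial on $R$, this ring is commutative. If $k$ is separably closed, then $\Pi=\Z_\ell$ and $\dagger$ is trivial on $\cR$. There is no inert ideal, so $P=\Z/2$ by Prop.\ \ref{obstruction}, and Thm.\ \ref{B}(3) applies.

Now let $g\leq3$. It suffices to find an ascending edge at each vertex $B$ of level $h\geq1$. Let $L$ represent $B$ and have weight $s$, and put $N:=\cR_{h-1}L$. By \eqref{isotropic}, the lattice $N$ is $(s+1)$-integral. Thus
\[ I:=N/L=\sum_{\beta\in\ell^hR}\beta(B[\ell]) \]
is an isotropic subspace of $B[\ell]=\ell^{-1}L/L$.

For $\alpha\in R\otimes\Q$ and $v\in V$ we have $\langle\alpha v,v\rangle=-\langle\alpha v,v\rangle$, and hence
\begin{equation}\label{alt}
\langle\alpha v,v\rangle=0.
\end{equation}
So each $\beta\in\ell^hR$ defines an alternating form on $B[\ell]$, and has even rank there. By minimality of $h$, some $\beta$ is nonzero on $B[\ell]$. Therefore $\dim I\geq2$.

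By Lemma \ref{extend}, there is a $\Pi$-stable lattice $L'\supseteq N$ of weight $s+1$. We claim that any such lattice has level $h-1$. Since $\dim L'/L=g\leq3$, we can write $L'=N+\Z_\ell v$. Let $\gamma\in\ell^{h-1}R$, and consider $\ell^{s+1}\langle\gamma x,y\rangle$ for $x,y\in L'$. It is integral if $x$ or $y$ lies in $N$, because $\gamma=\gamma^\dagger$ preserves $N$. It vanishes for $x=y=v$ by \eqref{alt}. So it is always integral, which means that $\gamma L'\subseteq L'$.
\end{proof}

\begin{expl}[$g=2,3$]
Keep the notation of the proof. The lattice $L'$ of an ascending edge is $\cR_{h-1}$-stable, so it contains $N$. Hence, for $g\leq3$, the ascending kernels are exactly the Galois-stable Lagrangians containing $I$.

For $g=2$, the space $I$ is itself Lagrangian. We recover the unique ascending isogeny of \cite{bjw}.

For $g=3$, either $\dim I=3$ and the ascending edge is unique, or $\dim I=2$ and the ascending edges correspond to the Galois-stable lines of the plane $I^\perp/I$. In the latter case there are $\ell+1$ of them if $k$ is separably closed.
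\end{expl}

\begin{para}\label{deligne}
For the construction in dimension $g\geq4$ we use the following consequence of the theorems of Deligne \cite{de} and Howe (\cite{ho}, \S4). Let $\pi$ be an ordinary Weil $p$-number and $K=\Q(\pi)$. Then there is a CM type $\Phi$ of $K$ with the following property. Let $\xi\in K$ satisfy $\bar\xi=-\xi$ and $\operatorname{Im}\phi(\xi)>0$ for all $\phi\in\Phi$. Let $\Lambda\subset K$ be a $\Z[\pi,\bar\pi]$-stable lattice which is self-dual for $\Tr(\xi x\bar y)$. Then there is a simple ordinary principally polarized variety over $\F_p$ with endomorphism algebra $K$ whose $\ell$-adic Tate module, with its Frobenius and Weil pairing, is $\Lambda\otimes\Z_\ell$ with $\pi$ and this form.
\end{para}

\begin{proof}[Proof of Thm.\ \ref{E}(2)]
We choose a Weil number, then a form, and then a lattice.

\emph{The Weil number.} Choose $\tau\in\Z$ such that $X^2-\tau X+1$ is irreducible modulo $\ell$, by lifting the trace of an element of $\F_{\ell^2}\setminus\F_\ell$ of norm one. Choose distinct integers $t_1,\dots,t_g$ with $t_i\equiv\tau\pmod\ell$ for $i\leq4$ and $t_i\equiv2\pmod\ell$ for $i>4$. Let $r>g$ and $r'$ be distinct primes different from $\ell$. There is a monic $f\in\Z[X]$ of degree $g$ such that
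\begin{itemize}
\item $f$ is irreducible modulo $r'$, and $f\equiv\prod_{i=1}^g(X-i)\pmod r$;
\item $f$ splits over $\Z_\ell$, with roots congruent to $t_1,\dots,t_g$ modulo $\ell$;
\item all complex roots of $f$ are real.
\end{itemize}
Indeed, by Hensel's lemma and the Chinese remainder theorem, the first two conditions hold on a congruence class modulo some integer $m$. This class contains a monic polynomial whose coefficients differ by at most $m$ from those of $\prod_i(X-iN)$. For large $N$, its signs at $N/2,3N/2,\dots,(2g+1)N/2$ alternate, which gives the third condition.

Let $K_0=\Q(t)$ with $f(t)=0$. Let $\theta\in\Z_r$ be the root of $f$ congruent to $1$, and $\mathfrak r$ the corresponding prime of $K_0$. By Dirichlet's theorem, there is a prime $p>|f(0)|$ with
\[ p\equiv1\pmod\ell,\qquad 4p\equiv\theta^2-r\pmod{r^2}, \]
so large that $t^2-4p$ is totally negative. A root $\pi$ of $X^2-tX+p$ is a Weil $p$-number, and it is ordinary because $t$ is prime to $p$. The field $K=\Q(\pi)$ has degree $2g$. The extension $K/K_0$ ramifies at $\mathfrak r$, where $t^2-4p$ has valuation one.

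The prime $\ell$ splits in $K_0$ into primes $\fl_1,\dots,\fl_g$ with $t\equiv t_i\pmod{\fl_i}$. For $i\leq4$, the prime $\fl_i$ is inert in $K$, and $\pi$ generates $\cO_K/\fl_i\cO_K=\F_{\ell^2}$. In particular,
\begin{equation}\label{rigid}
\pi\not\equiv\bar\pi\pmod{\fl_i\cO_K}\qquad(i\leq4).
\end{equation}
The Weil polynomial is congruent to $(X^2-\tau X+1)^4(X-1)^{2g-8}$ modulo $\ell$. Hence $\Z_\ell[\pi]$ has exactly one inert ideal $\fn$, and the primes of $K$ above $\fn$ are the $\fl_i\cO_K$ with $i\leq4$.

\emph{The form.} Choose $\xi_0$ satisfying the conditions on $\xi$ in \ref{deligne}. Given a finite set of even cardinality of places of $K_0$ which do not split in $K$, there is $c\in K_0^\times$ which fails to be a local norm from $K$ exactly at these places (\cite{om}, 71:19 and 71:19a). At an inert prime, the norms are the elements of even valuation. At a real place, they are the positive elements. Including $\mathfrak r$ in the set if necessary, we find a totally positive $c$ such that $\xi:=c\xi_0$ has the following property: among all primes of $K_0$ inert in $K$, the valuation of $\xi\fD$ is odd exactly at $\fl_1$ and $\fl_2$. We equip $K$ with the form $\Tr(\xi x\bar y)$.

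\emph{The lattice.} Let $\ell'\neq\ell$ be any prime, including $p$. Prop.\ \ref{obstruction}, applied over $\Q_{\ell'}$ to $\cO_K\otimes\Z_{\ell'}$, gives a self-dual $\cO_K$-stable lattice in $K\otimes\Q_{\ell'}$. For almost all $\ell'$ we take $\cO_K\otimes\Z_{\ell'}$ itself. At $\ell$, we apply the proposition to $\Z_\ell[\pi]$, with $M=\cO_K\otimes\Z_\ell$. We find
\[ c_\fn(0)=\sum_{i=1}^4v_{\fl_i}(\xi\fD)\equiv1+1+0+0\equiv0\pmod2. \]
So there is a self-dual $\Z_\ell[\pi]$-stable lattice in $K\otimes\Q_\ell$. These local lattices define a self-dual $\Z[\pi,\bar\pi]$-stable lattice $\Lambda\subset K$, and hence a principally polarized variety $A$ over $\F_p$ by \ref{deligne}.

By Cor.\ \ref{elkies}, the graph $\cG$ of $A$ has an edge. On the other hand, $\fl_1\mid\ff_0$ and $\fl_3\mid\ff_1$. By \eqref{rigid} and Thm.\ \ref{D}, no vertex of either parity has maximal real multiplication at $\ell$.
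\end{proof}

\end{document}
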